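\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On exponential and power moments of perpetuities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\footnotesize\textbf{SUMMARY.} The moment criteria of Alsmeyer, Iksanov and R\"osler are extended to perpetuities driven by random matrices. Power moments are characterized for arbitrary matrices. If the matrices generate a bounded semigroup, which is necessary in the irreducible case, we give an exact criterion for exponential moments and determine the interior of the domain of the moment generating function. On the real line we settle the remaining case of the one-sided problem, in which both coefficients change sign, and show that it cannot be decided by integrability conditions on finitely many steps. We also bound the logarithm of the moment generating function from both sides with universal constants. Examples show that the hypotheses are needed.}
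\end{quote}

\section{Introduction and results}

Consider independent copies $(M_n,Q_n)$, $n=1,2,\ldots$, of a pair $(M,Q)$, where $M$ is a random real $d\times d$ matrix and $Q$ a random column vector. The two may be dependent, and $M$ may be singular. Write
$$\Pi_0:=I,\qquad \Pi_n:=M_1\cdots M_n,\qquad Z_n:=\sum_{k=1}^n\Pi_{k-1}Q_k .$$
Our standing assumption is that
\begin{equation}\label{standing}
Z_n\to Z\ \text{ a.s.\ for some finite $Z$},\qquad \Pi_n\to0\ \text{ in probability}.
\end{equation}
The limit $Z$ is the perpetuity generated by $(M,Q)$, and its law is stationary for the recursion $X_n=M_nX_{n-1}+Q_n$. For conditions ensuring (\ref{standing}) see Goldie and Maller \cite{GM} when $d=1$ and Erhardsson \cite{Erh} when $d>1$. We call $Z$ \emph{full} if its law is not carried by an affine hyperplane. For $d=1$ this means that $Z$ is nondegenerate.

The letters $v,w$ stand for row vectors. Row and column vectors carry mutually dual norms, both written $|\cdot|$, and $\|\cdot\|$ is the associated operator norm. Put
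$$\psi(v):=\me e^{vZ},\quad \varphi(v):=\me e^{vQ},\quad D:=\{\psi<\infty\},\quad D_Q:=\{\varphi<\infty\}.$$
For $d=1$, let also $a(t):=\me e^{tQ}\1_{\{M=1\}}$ and $b(t):=\me e^{tQ}\1_{\{M=-1\}}$. Our starting point is the following result of Alsmeyer, Iksanov and R\"osler.

\begin{prop}\label{AIR}{\rm(\cite{AIR}, Theorems 1.4, 1.6 and 1.7)}
Let $d=1$, $\mmp\{M=0\}=0$, $Z$ be nondegenerate and $p,s>0$. Then $\me|Z|^p<\infty$ if and only if $\me|M|^p<1$ and $\me|Q|^p<\infty$. Further, $\me e^{s|Z|}<\infty$ if and only if $|M|\le1$ a.s., $\me e^{s|Q|}<\infty$, $a(\pm s)<1$ and
\begin{equation}\label{det}
b(s)b(-s)<(1-a(s))(1-a(-s)).
\end{equation}
\end{prop}

\begin{rem}
The condition $a(\pm s)<1$ is not listed in \cite[Theorem 1.7]{AIR}, but it does not follow from (\ref{det}). To see this, take $M,Q$ independent and uniform on $\{1/2,1\}$ and $\{-1,1\}$, respectively, and $s$ large.
\end{rem}

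For $d>1$ one may apply the proposition to $(\|M\|,|Q|)$. This gives only sufficient conditions, and these can be void (Example \ref{kacz}). We look for exact ones and begin with power moments.

\begin{theorem}\label{power}
Let $Z$ be full and $p>0$. The following are equivalent:
\begin{gather}
\me|Z|^p<\infty;\label{p1}\\
\me|Q|^p<\infty,\quad \me\|M\|^p<\infty\quad\text{and}\quad \me\|\Pi_n\|^p<1\text{ for some }n;\label{p2}\\
\me\Big(\sum_{k\ge1}\|\Pi_{k-1}\|\,|Q_k|\Big)^p<\infty.\label{p3}
\end{gather}
\end{theorem}

The sufficiency of (\ref{p2}) is standard. Its necessity can be read off from the tail asymptotics of Kesten \cite{Kes} and of Guivarc'h and Le Page \cite{GL} under their positivity or irreducibility hypotheses and moment assumptions. We have not found the general statement in the literature.

Exponential moments require some more notation. Let $\Gamma$ be the closed semigroup generated by $I$ and the support of the law of $M$, and let $O(v)$ be the closure of the orbit $v\Gamma$. Define
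$$R_n(v):=\{v\in O(v\Pi_n)\},\qquad a_n(v):=\me e^{vZ_n}\1_{R_n(v)}.$$
Thus $R_n(v)$ is the event that, after $n$ steps, the chain $v,v\Pi_1,v\Pi_2,\ldots$ is still able to come back arbitrarily close to its starting point. The elements of
$$A:=\{0\}\cup\{v: a_n(v)<1\text{ for some }n\ge1\}$$
are called \emph{subcritical}. Jensen's inequality gives $a_n(tv)\le a_n(v)^t$ for $0<t\le1$, so $A$ is star-shaped about $0$.

A set $K$ of row vectors is \emph{invariant} if $K\Gamma\subset K$. A nonempty compact invariant set $K$ is \emph{admissible} if it agrees near the origin with the cone it generates, that is, if for some $c>0$
\begin{equation}\label{cone}
v\in K,\quad t\ge0,\quad |tv|\le c\quad\Longrightarrow\quad tv\in K .
\end{equation}
This is automatic if $0\in\inte K$. Finally, $h_K(x):=\max_{v\in K}vx$. Here is our main result.

\begin{theorem}\label{main}
Let $K$ be admissible. Then $\me e^{h_K(Z)}<\infty$ if and only if
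$$\me e^{h_K(Q)}<\infty\quad\text{and}\quad K\subset A .$$
In particular, if $\|M\|\le1$ a.s.\ and $s>0$, then $\me e^{s|Z|}<\infty$ if and only if $\me e^{s|Q|}<\infty$ and every $v$ with $|v|=s$ is subcritical.
\end{theorem}

For $d=1$ and $|M|\le1$ we have $R_n(\pm s)=\{|\Pi_n|=1\}$, and $a_n(\pm s)$ are the row sums of the $n$th power of
$$\begin{pmatrix}a(s)&b(s)\\ b(-s)&a(-s)\end{pmatrix}.$$
So $\pm s\in A$ means that this matrix has spectral radius less than $1$, which is the condition of Proposition \ref{AIR}. One-sided moments are covered by intersecting a ball with a closed invariant cone, for instance with the positive orthant when $M$ has nonnegative entries.

\begin{theorem}\label{domain}
Let $\Gamma$ be bounded. Then $0\in\inte D$ if and only if $0\in\inte D_Q$, and in this case
\begin{equation}\label{intD}
\inte D=\{v:\ O(v)\subset A\cap\inte D_Q\}.
\end{equation}
\end{theorem}

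For any norm, the abscissa $\sup\{s:\me e^{s|Z|}<\infty\}$ is therefore the radius of the largest open ball about $0$ contained in the set (\ref{intD}). The earlier criteria for exponential moments that we know of \cite{AD,AIR,BGM,BDIM,GG} are all one-dimensional.

The next theorem explains the role of boundedness. Call $\Gamma$ \emph{semisimple} if $\mr^d$ is a sum of minimal invariant subspaces. This is so if $\Gamma$ is irreducible, if $M$ is a.s.\ a similarity, or if $M$ is a.s.\ symmetric.

\begin{theorem}\label{dich}
Suppose that $Z$ is full and has finite moments of all orders.

{\rm(a)} If $\Gamma$ is semisimple, then $\Gamma$ is bounded.

{\rm(b)} If $M$ is bounded and $0\in\inte D_Q$, then $\me\exp(\varepsilon|Z|^{1/d})<\infty$ for some $\varepsilon>0$.
\end{theorem}

In the semisimple case, a full $Z$ thus satisfies $0\in\inte D$ if and only if $\Gamma$ is bounded and $0\in\inte D_Q$. This is the matrix form of the dichotomy between thin and power tails found by Goldie and Gr\"ubel \cite{GG}. Example \ref{reducible} shows that neither (a) nor (\ref{intD}) holds for all $\Gamma$, and that the exponent $1/d$ is optimal.

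For $d=1$ we can also decide whether the boundary points of $D$ belong to $D$. Much is known here. Alsmeyer and Dyszewski \cite{AD} determined the two abscissas of convergence for integrable perpetuities, answering a question from \cite{AIR}. Their description of $D$ is complete except at the endpoints when $\beta:=\operatorname{ess\,sup}M^-$ is positive and $\mmp\{M=-\beta\}=0$. Buraczewski, Dyszewski, Iksanov and Marynych \cite{BDIM} treated the cases $M>0$, $M<0$, $\mmp\{M=-1\}>0$ and $Q\ge0$. They left open the problem of finding a criterion when both $M$ and $Q$ take both signs. To state one, suppose $\mmp\{M<0\}>0$ and put
\begin{gather*}
J:=\{t\in\mr:\varphi(t)<\infty,\ a(t)<1\},\\
f(t):=\sum_{n\ge1}\me e^{tZ_n}\1_{\{M_1>0,\ldots,M_{n-1}>0,\,M_n\le0\}} .
\end{gather*}

\begin{theorem}\label{line}
Let $d=1$, $\mmp\{M<0\}>0$, $Z$ be nondegenerate and $s\ne0$. Then $\me e^{sZ}<\infty$ if and only if $|M|\le1$ a.s., $s\in J$,
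\begin{equation}\label{test}
\me e^{sQ}f(sM)\1_{\{M<0\}}<\infty
\end{equation}
and, in case $\mmp\{M=-1\}>0$, inequality (\ref{det}) holds.

If $|M|\le1$ a.s., then $f$ is finite precisely on $J$. If moreover $\mmp\{1-\varepsilon<M<1\}=0$ for some $\varepsilon\in(0,1)$, then $f$ may be replaced in (\ref{test}) by the function equal to $\varphi/(1-a)$ on $J$ and to $\infty$ elsewhere.
\end{theorem}

What is new in this theorem is the case of the endpoints left undecided in \cite{AD}. One would like to avoid the series $f$, as the criteria in \cite{AIR,BDIM} do. Example \ref{nofinite} shows that no criterion of their form exists, even for independent $M$ and $Q$.

Our last result concerns the size of the exponential moments. Let $\Lambda:=\log\psi$ and
$$\Sigma(s):=\sup_{|v|=s}\big(\Lambda(v)+\Lambda(-v)\big),\qquad \ell(s):=\inf_H\max_{|v|=s}\big(H(v)+H(-v)\big).$$
Here $\inf\emptyset:=\infty$, and $H$ ranges over the continuous, positively homogeneous functions of degree one which satisfy
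\begin{equation}\label{super}
\me e^{vQ+H(vM)-H(v)}\le1\qquad\text{for }|v|=s .
\end{equation}
For $d=1$, $\ell(s)/s$ is simply the infimum of $x-y$ over all $x,y\in\mr$ with
$$\me e^{s(Q+M^+x-M^-y-x)}\le1\quad\text{and}\quad \me e^{-s(Q+M^+y-M^-x-y)}\le1 .$$

\begin{theorem}\label{bounds}
If $\|M\|\le1$ a.s., then for all $s>0$ and $\theta>1$
\begin{equation}\label{sandwich}
\frac{\theta-1}{\theta+1}\,\ell(s/\theta)\ \le\ \Sigma(s)\ \le\ \ell(s).
\end{equation}
If $d=1$, $0\le M\le1$ a.s.\ and $0<s\in\inte D$, then
\begin{equation}\label{onesided}
\Lambda(s)\ \le\ \lambda(s):=\inf\{y\in\mr:\me e^{sQ-y(1-M)}\le1\}\ \le\ s\Lambda'(s).
\end{equation}
\end{theorem}

By the inequalities of Chernoff and Young, (\ref{sandwich}) yields a criterion for moments beyond the exponential scale. Given $\alpha>1$, we have $\me e^{\varepsilon|Z|^\alpha}<\infty$ for some $\varepsilon>0$ if and only if $\ell(s)=O(s^{\alpha/(\alpha-1)})$ as $s\to\infty$.

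The function $\lambda$ is due to Ko{\l}odziejek \cite[Section 4]{Kol}, who suggested for nonnegative $M,Q$ that it is comparable with $\Lambda$ under regular variation. The tangent estimate behind the right half of (\ref{onesided}) is also taken from \cite{Kol}. Under independence and regularity assumptions, \cite{GG,HW,Kol} give sharper, asymptotic information. The bounds (\ref{sandwich}) need no such assumptions and no condition on signs.

Section 2 contains the proofs, Section 3 the examples, and Section 4 a short account of what remains open.

\section{Proofs}

For each $n$ we have $Z=Z_n+\Pi_nZ^{(n)}$, where $Z^{(n)}$ is a copy of $Z$ independent of the first $n$ pairs. Hence
\begin{equation}\label{fe}
\psi(v)=\me e^{vZ_n}\psi(v\Pi_n)
\end{equation}
for all $v$, both sides being possibly infinite. Following \cite{AIR}, we also use that $Z$ is the perpetuity generated by $(\Pi_\tau,Z_\tau)$ for any a.s.\ finite stopping time $\tau\ge1$. Note that a moment generating function is convex and is bounded away from $0$ on bounded sets. Discarding a null set, we assume $M_n\in\Gamma$ for all $n$.

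\begin{proof}[Proof of Theorem \ref{power}]
The implication (\ref{p3})$\Rightarrow$(\ref{p1}) is trivial.

(\ref{p2})$\Rightarrow$(\ref{p3}): The sequence $\me\|\Pi_n\|^p$ is finite and submultiplicative, so it decays geometrically. Now use the independence of $\Pi_{k-1}$ and $Q_k$, together with Minkowski's inequality if $p\ge1$ and the subadditivity of $x\mapsto x^p$ if $p<1$.

(\ref{p1})$\Rightarrow$(\ref{p2}): Let $Z',Z''$ be independent copies of $Z$, independent of all $(M_n,Q_n)$. The function $g\mapsto\me|g(Z'-Z'')|^p$ on $d\times d$ matrices is continuous and homogeneous of degree $p$. Since $Z$ is full, it vanishes only at $g=0$. So for some $c_p>0$
$$c_p\,\me\|\Pi_n\|^p\le\me|\Pi_n(Z'-Z'')|^p=\me\big|(Z_n+\Pi_nZ')-(Z_n+\Pi_nZ'')\big|^p .$$
Both terms in the last difference have the law of $Z$. The variables $|\Pi_n(Z'-Z'')|^p$ are therefore uniformly integrable, and they tend to $0$ in probability. It follows that $\me\|\Pi_n\|^p$ is finite for all $n$ and tends to $0$. Finally, $Q_1=Z-M_1Z^{(1)}$ has a finite $p$th moment because $M_1$ and $Z^{(1)}$ are independent.
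\end{proof}

If $\Gamma$ is bounded, hence compact, we may pass to the norm $v\mapsto\max_{g\in\Gamma}|vg|$. For this norm $\|g\|\le1$ on $\Gamma$, and we call any norm with that property \emph{adapted}. In an adapted norm $|v\Pi_n|$ is nonincreasing in $n$, and
\begin{equation}\label{isom}
|v\Pi_n|=|v|\quad\text{on }R_n(v).
\end{equation}
The function $L$ in the next lemma is modelled on the complete Lyapunov functions of topological dynamics \cite{Con}.

\begin{lemma}\label{lem}
Let $\Gamma$ be bounded.

{\rm(a)} $D\subset A\cap D_Q$.

{\rm(b)} There is a continuous $L:\mr^d\to[0,1]$ such that $\Delta_n(v):=L(v\Pi_n)-L(v)$ is nondecreasing in $n\ge0$ and $R_n(v)=\{\Delta_n(v)=0\}$.

{\rm(c)} Let $K$ be compact and invariant, with $B:=\me e^{h_K(Q)}<\infty$. Then $\me e^{h_K(Z_n)}\le B^n$, and
$$a_n(v,\delta):=\me e^{vZ_n}\1_{\{\Delta_n(v)\le\delta\}}$$
is upper semicontinuous on $K\times[0,\infty)$. In particular, $a_n=a_n(\cdot,0)$ is upper semicontinuous on $K$.
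\end{lemma}

\begin{proof}
We use an adapted norm.

(a) Let $0\ne v\in D$ and $\mu:=\inf_{|w|\le|v|}\psi(w)>0$. By (\ref{fe}), $\mu\varphi(v)\le\psi(v)<\infty$. Conditioning on the first $n$ pairs gives in the same way $\mu a_n(v)\le\me e^{vZ}\1_{R_n(v)}$. This tends to $0$, since $\mmp(R_n(v))\to0$ by (\ref{standing}) and (\ref{isom}).

(b) Take a dense sequence $w_1,w_2,\ldots$ in $\mr^d$ and put
$$L(v):=\sum_{j\ge1}2^{-j}\min\{1,\dist(w_j,O(v))\}.$$
As $|vg-wg|\le|v-w|$ for $g\in\Gamma$, the function $L$ is Lipschitz. For $g\in\Gamma$ we have $O(vg)\subset O(v)$, so $L(vg)\ge L(v)$. Equality holds if and only if the two truncated distance functions agree at every $w_j$. This means $O(vg)=O(v)$, or equivalently $v\in O(vg)$.

(c) Invariance gives $h_K(Z_n)\le\sum_{k\le n}h_K(Q_k)$ and thus the first claim. The integrand defining $a_n(v,\delta)$ is upper semicontinuous in $(v,\delta)$ and dominated by $e^{h_K(Z_n)}$. The reverse Fatou lemma yields the second claim.
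\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $K=\{0\}$ is trivial. Otherwise, let the rows of a matrix $P$ form a basis of the span of $K$. This span is invariant, so $PM=\widetilde MP$ for a square matrix $\widetilde M$, and $PZ$ is the perpetuity generated by $(\widetilde M,PQ)$. Passing to this pair preserves (\ref{standing}) and all the quantities in the theorem. We may therefore assume that $K$ spans $\mr^d$. Then $\Gamma$ is bounded. Choose an adapted norm, take $c$ as in (\ref{cone}), and write $h=h_K$. Since $0\in K$, we have $h\ge0$.
\medskip

(a) Necessity. If $\me e^{h(Z)}<\infty$, then $K\subset D\subset A$ by Lemma \ref{lem}(a). Moreover,
$$h(Q_1)\le h(Z)+|Z^{(1)}|\max_{v\in K}|v|.$$
Hence $e^{h(Q_1)}$ is integrable on the event $\{|Z^{(1)}|\le r\}$. This event is independent of $Q_1$ and has positive probability for large $r$, so $\me e^{h(Q)}<\infty$.
\medskip

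(b) Sufficiency. Put $K':=\{v\in K:|v|\ge c/4\}$. The aim is to show that the trajectories which stay in $K'$ carry exponentially small weight, simultaneously for all starting points.
\smallskip

Step 1. \emph{Subcriticality holds uniformly on $K'$.} By Lemma \ref{lem}(c), the sets $\{v\in K':a_n(v)<1-1/j\}$, $n,j\ge1$, form a relatively open cover of $K'$. So there are $n_0$ and $\gamma<1$ with $\min_{1\le n\le n_0}a_n(v)\le\gamma$ on $K'$. Lemma \ref{lem}(b) gives, for $m\ge n$,
$$a_m(v)=\me\, e^{vZ_n}\1_{R_n(v)}\,a_{m-n}(v\Pi_n).$$
If $v\in K'$, then $v\Pi_n\in K'$ on $R_n(v)$ by (\ref{isom}). The finite numbers $\alpha_m:=\sup_{K'}a_m$ thus satisfy $\alpha_m\le\gamma\max_{1\le n\le n_0}\alpha_{m-n}$ for $m\ge n_0$, whence
\begin{equation}\label{unif}
\lim_{m\to\infty}\ \sup_{v\in K'}a_m(v)=0 .
\end{equation}
Fix $m$ with $\alpha_m<1/4$. By semicontinuity and compactness there is $\delta>0$ such that $a_m(v,\delta)<1/4$ for all $v\in K'$. We now replace $(M,Q)$ by $(\Pi_m,Z_m)$, keeping $K$, $L$ and the norm. This does not change $Z$, and it gives
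\begin{equation}\label{onestep}
B:=\me e^{h(Q)}<\infty\quad\text{and}\quad a_1(v,\delta)<1/4\ \text{ for }v\in K'.
\end{equation}

Step 2. \emph{Decay for a fixed starting point.} Choose $r,\kappa>0$ so large that
$$\me e^{h(Q)}\1_{\{|Q|>r\}}\le1/4\quad\text{and}\quad Be^{-\kappa\delta}\le1/4 .$$
Define $q(v,x):=vx$ if $|x|\le r$, and $q(v,x):=h(x)$ if $|x|>r$. For $v,w\in K$,
\begin{equation}\label{lip}
vx\le q(v,x)\le h(x)\quad\text{and}\quad|q(v,x)-q(w,x)|\le r|v-w| .
\end{equation}
Let $v\in K'$. Considering separately the event $\{|Q_1|>r\}$, the event $\{\Delta_1(v)>\delta\}$ and the complement of their union, we obtain from (\ref{onestep})
\begin{equation}\label{drift}
\me e^{q(v,Q_1)-\kappa\Delta_1(v)}\le\tfrac14+Be^{-\kappa\delta}+a_1(v,\delta)\le\tfrac34 .
\end{equation}
Put $Y_n(v):=\sum_{k=1}^nq(v\Pi_{k-1},Q_k)$. If $v\in K$ and $|v\Pi_n|\ge c/4$, then $v\Pi_k\in K'$ for $0\le k\le n$. Applying (\ref{drift}) conditionally $n$ times and using $\Delta_n\le1$, we find
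\begin{equation}\label{decay}
\me e^{Y_n(v)}\1_{\{|v\Pi_n|\ge c/4\}}\le e^\kappa(3/4)^n,\qquad v\in K .
\end{equation}

Step 3. \emph{Decay for all starting points at once.} With $\sup\emptyset:=0$, let
$$U_n:=\sup\{e^{vZ_n}:v\in K,\ |v\Pi_n|\ge c/2\}.$$
Take a set $F_n\subset K$ of $O(n^d)$ points such that each $v\in K$ is within $1/n$ of some $w\in F_n$. For such $v$ and $w$, (\ref{lip}) gives $vZ_n\le Y_n(v)\le Y_n(w)+r$. If $n\ge4/c$, then $|v\Pi_n|\ge c/2$ implies $|w\Pi_n|\ge c/4$. Consequently, by (\ref{decay}),
$$\me U_n\le e^r\sum_{w\in F_n}\me e^{Y_n(w)}\1_{\{|w\Pi_n|\ge c/4\}}=O\big(n^d(3/4)^n\big).$$
Fix $n$ with $\me U_n\le1/2$.
\smallskip

Step 4. \emph{Conclusion.} We split according to whether or not $v$ has been contracted, as is done for $d=1$ in \cite{BGM}. If $v\in K$ and $|v\Pi_n|<c/2$, then $2v\Pi_n\in K$ by (\ref{cone}), and so $v\Pi_nx\le h(x)/2$ for all $x$. For every other $v\in K$ we still have $v\Pi_nx\le h(x)$. Therefore
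$$e^{h(Z_n+\Pi_nx)}\le U_ne^{h(x)}+e^{h(Z_n)}e^{h(x)/2}.$$
Substitute for $x$ an independent copy of $Z_{kn}$. By Jensen's inequality, the numbers $u_k:=\me e^{h(Z_{kn})}$ satisfy
$$u_0=1,\qquad u_{k+1}\le\tfrac12u_k+B^n\sqrt{u_k}.$$
Induction gives $u_k\le4B^{2n}$ for all $k$, and Fatou's lemma gives $\me e^{h(Z)}\le4B^{2n}$.

The last assertion of the theorem is the case $K=\{v:|v|\le s\}$, because $A$ is star-shaped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
Since $D\subset D_Q$ by Lemma \ref{lem}(a), we may assume $0\in\inte D_Q$. Use an adapted norm and put $G:=A\cap\inte D_Q$. Choose $n$ with $\mmp\{\|\Pi_n\|=1\}<1$. By (\ref{isom}),
$$a_n(v)\le\me e^{|v||Z_n|}\1_{\{\|\Pi_n\|=1\}},\qquad v\ne0,$$
and this is less than $1$ for small $|v|$ by dominated convergence. So $G$ contains a closed ball $W$ of positive radius about $0$.

Suppose $O(v)\subset G$, and choose $t_0>1$ with $t_0O(v)\subset\inte D_Q$. The set
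$$K_0:=W\cup\{tw:0\le t\le t_0,\ w\in O(v)\}$$
is a compact invariant subset of $\inte D_Q$. It lies in the convex hull of finitely many points of $D_Q$, so $\me e^{h_{K_0}(Q)}<\infty$. By Lemma \ref{lem}(c) and $W\subset A$, the set $A\cap K_0$ is relatively open in $K_0$. It contains the compact set $O(v)$, and hence also $tO(v)$ for some $t\in(1,t_0]$. Theorem \ref{main} applies to $K=W\cup tO(v)$ and shows that $K\subset D$. In particular $0\in\inte D$, as $v=0$ is a permitted choice. Since $D$ is convex and contains $W$ and $tv$, we get $v\in\inte D$.

Conversely, let $v\in\inte D$ and pick $t>1$ with $tv\in D$. By (\ref{fe}), $tv\Pi_n\in D$ a.s.\ for every $n$. The union of the supports of the $\Pi_n$, $n\ge0$, is dense in $\Gamma$, so $tO(v)\subset\overline D$. Convexity and $0\in\inte D$ now give $O(v)\subset\inte D$, and $\inte D\subset G$ by Lemma \ref{lem}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
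We use an $L_p$ version of the construction of extremal norms for irreducible sets of matrices, cf.\ \cite{BW}. Let $V'\subsetneq V$ be invariant subspaces with no invariant subspace strictly between them, and let $\Gamma$ act on $V/V'$. By Theorem \ref{power},
$$N_p(v):=C_p\Big(\sum_{n\ge0}\me|v\Pi_n|^p\Big)^{1/p},\qquad p\ge1,$$
is a finite norm on $V/V'$. Choose $C_p$ so that its maximum on the unit sphere is $1$. The $N_p$ are then $1$-Lipschitz, and along some sequence $p\to\infty$ they converge locally uniformly to a seminorm $N\not\equiv0$.

Since $\me N_p(vM)^p\le N_p(v)^p$, Markov's inequality gives, for $\varepsilon>0$,
$$\mmp\{N_p(vM)>N_p(v)+\varepsilon\}\le\Big(\frac{|v|}{|v|+\varepsilon}\Big)^p\to0 .$$
Thus $N(vM)\le N(v)$ a.s.\ for each $v$, and by continuity $N(vg)\le N(v)$ for all $v$ and all $g\in\Gamma$. The kernel of $N$ is a proper invariant subspace of $V/V'$, hence trivial. So $\Gamma$ is nonexpanding on $V/V'$ for the norm $N$. Taking $V'=\{0\}$ and $V$ minimal proves (a).

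For (b), take a maximal chain of invariant subspaces. It puts $M$ into block triangular form with at most $d$ diagonal blocks, all nonexpanding in suitable norms, and with bounded off-diagonal blocks. When $\Pi_n$ is multiplied out, each term contains at most $d-1$ off-diagonal blocks. Hence $\|\Pi_k\|\le Cn^{d-1}$ for $0\le k\le n$ and $n\ge1$, with a constant $C$. It follows that
$$\mmp\{|Z|>Crn^d+1\}\le\mmp\Big\{\sum_{k=1}^n|Q_k|>rn\Big\}+\me\|\Pi_n\|\,\me|Z| .$$
For large $r$ both terms decay geometrically in $n$, by Chernoff's inequality and Theorem \ref{power}. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
We first note that
\begin{equation}\label{pos}
D=J\quad\text{for every pair satisfying (\ref{standing}) with }0\le M\le1,
\end{equation}
which for $M>0$ is contained in \cite{BDIM}. Indeed, $a_n(t)=a(t)^n$ for $t\ne0$ in this case, and Theorem \ref{main} applies to the interval with endpoints $0$ and $t$.

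Replacing $Q$ by $-Q$ if necessary, assume $s>0$. If $\psi(s)<\infty$, then $\psi(sM)<\infty$ a.s.\ by (\ref{fe}), so $D$ also contains a negative number. Then $Z$ has all moments, and Theorem \ref{power} forces $|M|\le1$ a.s. We assume the latter from now on.

The function $f$ is the moment generating function of the perpetuity generated by $(M^+,Q)$. By (\ref{pos}), it is finite precisely on $J$.

Let $\tau:=\inf\{n\ge1:\Pi_n\ge0\}$. If $M_1\ge0$, then $\tau=1$. If $M_1<0$, then $\tau$ is the first $n\ge2$ with $M_n\le0$. So $\tau$ is a.s.\ finite, $0\le\Pi_\tau\le1$, and
\begin{align}
\me e^{sZ_\tau}&=\me e^{sQ}\1_{\{M\ge0\}}+\me e^{sQ}f(sM)\1_{\{M<0\}},\label{t1}\\
\me e^{sZ_\tau}\1_{\{\Pi_\tau=1\}}&=a(s)+b(s)b(-s)\sum_{k\ge0}a(-s)^k,\label{t2}
\end{align}
where the last term is absent if $\mmp\{M=-1\}=0$. The pair $(\Pi_\tau,Z_\tau)$ satisfies (\ref{standing}), because $|\Pi_n|$ decreases to $0$ a.s. By (\ref{pos}) for this pair, $\psi(s)<\infty$ if and only if (\ref{t1}) is finite and (\ref{t2}) is less than $1$.

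Since $\inf_{[-s,0]}f>0$, the first requirement amounts to $\varphi(s)<\infty$ and (\ref{test}). If $\mmp\{M=-1\}=0$, the second reads $a(s)<1$. If $\mmp\{M=-1\}>0$, then (\ref{test}) implies $-s\in J$, and the second requirement becomes $a(s)<1$ together with (\ref{det}). This proves the criterion.

For the last claim, let $t\in J_0:=J\cap[-s,0]$. Equation (\ref{fe}) for $(M^+,Q)$ gives
$$(1-a(t))f(t)=\me e^{tQ}f(tM^+)\1_{\{M\le1-\varepsilon\}} .$$
Here $tM^+$ lies in the compact interval $(1-\varepsilon)\overline{J_0}\subset J$, on which $f$ is bounded away from $0$ and $\infty$. So the right side is comparable with $\me e^{tQ}\1_{\{M<1\}}$, uniformly in $t\in J_0$. The latter is bounded away from $0$ and differs from $\varphi(t)$ by $a(t)<1$. Hence $f$ and $\varphi/(1-a)$ are comparable on $J_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Let $H$ satisfy (\ref{super}). By homogeneity and Jensen's inequality, (\ref{super}) extends to $|v|\le s$. For $|v|=s$, the sequence $\exp(vZ_n+H(v\Pi_n))$ is therefore a supermartingale. It converges to $e^{vZ}$ in probability, so $\Lambda(v)\le H(v)$ by Fatou's lemma. This proves $\Sigma(s)\le\ell(s)$.

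For the lower bound we show that $\ell(s)\le\frac{\theta+1}{\theta-1}\Sigma(\theta s)$. We may assume $\Sigma(\theta s)<\infty$, so that $\Lambda$ is finite and continuous on $\{|v|\le s\}$. Convexity and $\Lambda(0)=0$ give $\Lambda(v)+\Lambda(-v)\ge0$ and $\Lambda(\pm\theta v)\ge\theta\Lambda(\pm v)$. Hence $\Sigma(s)\le\Sigma(\theta s)$ and
$$u:=\sup_{|v|=s}\frac{\Lambda(\theta v)-\theta\Lambda(v)}{\theta-1}\le\frac{\Sigma(\theta s)}{\theta-1}.$$
Define $H(tv):=t(\Lambda(v)+u)$ for $|v|=s$ and $t\ge0$. For $0\le t\le1$, convexity yields
$$\Lambda(tv)\ge\Lambda(v)-(1-t)\frac{\Lambda(\theta v)-\Lambda(v)}{\theta-1}\ge t\Lambda(v)-(1-t)u=H(tv)-u,$$
with equality at $t=1$. Thus $\Lambda(vM)-\Lambda(v)\ge H(vM)-H(v)$ for $|v|=s$, and (\ref{super}) follows from (\ref{fe}). Consequently
$$\ell(s)\le\Sigma(s)+2u\le\frac{\theta+1}{\theta-1}\,\Sigma(\theta s).$$

The left half of (\ref{onesided}) follows from the supermartingale argument with $H(t)=ty/s$, $t\ge0$. For the right half, insert $\Lambda(sM)\ge\Lambda(s)-s\Lambda'(s)(1-M)$ into (\ref{fe}).
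\end{proof}

\section{Examples}

In the first two examples the norm is Euclidean and subcriticality can be computed explicitly.

\begin{example}\label{rot}[Rotations]
Let $d=2$ and $0<p<1$. Suppose that $M$ is a rotation with probability $p$ and equals $\frac12I$ otherwise, and that $Q$ is independent of $M$ with $D_Q=\mr^2$. Write $\sigma$ for the uniform distribution on the circle $|v|=s$. For $v$ on this circle, $R_n(v)$ is the event that $M_1,\ldots,M_n$ are all rotations.

(a) If the angle is uniformly distributed, then $a_n(v)=p^n\varphi(v)(\int\varphi\,d\sigma)^{n-1}$. Looking at a maximum point of $\varphi$ on the circle, we see that
$$\me e^{s|Z|}<\infty\iff p\int\varphi\,d\sigma<1 .$$

(b) If the rotation is a fixed one, $T$, of infinite order, then $a_n(v)=p^n\prod_{k<n}\varphi(vT^k)$, and the arithmetic mean is replaced by the geometric mean:
$$\me e^{s|Z|}<\infty\iff p\exp\int\log\varphi\,d\sigma<1 .$$
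Sufficiency follows from Weyl's equidistribution theorem. For necessity, use (\ref{unif}) to find $m$ with $a_m<1$ on the circle, and integrate $\log a_m$.

For $Q=(1,0)^\top$, the condition in (a) is $pI_0(s)<1$, with $I_0$ the modified Bessel function, while the condition in (b) always holds. Comparison with $(\|M\|,|Q|)$ would require $pe^s<1$ in both cases.
\end{example}

\begin{example}\label{kacz}[Random projections]
Let $d\ge2$. Let $U$ be a random unit vector such that $\me UU^\top$ has smallest eigenvalue $\mu>0$, and let $\eta$ be an integrable random variable, possibly dependent on $U$. With $M=I-UU^\top$ and $Q=\eta U$, the map $x\mapsto Mx+Q$ is the projection onto the hyperplane $\{U^\top x=\eta\}$. This is a step of the randomized Kaczmarz method. As $\me|vM|^2\le(1-\mu)|v|^2$, assumption (\ref{standing}) holds.

Here $\|M\|=1$ a.s., so the one-dimensional criterion says nothing. But by (\ref{isom}), $R_1(v)=\{vU_1=0\}$, and on this event $vQ_1=0$. Hence $a_1(v)=\mmp\{vU=0\}<1$ for $v\ne0$, and Theorem \ref{main} gives
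$$\me e^{s|Z|}<\infty\iff\me e^{s|\eta|}<\infty .$$
\end{example}

The remaining examples show the limits of the theorems.

\begin{example}\label{reducible}[Semigroups that are not semisimple]
(a) Let $X,Y$ be independent standard normal variables and
$$M=\begin{pmatrix}0&X\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}0\\Y\end{pmatrix}.$$
Then $Z=(X_1Y_2,Y_1)^\top$ is full and $D=(-1,1)\times\mr$, although $\Gamma$ is unbounded. Since $\Pi_2=0$, we have $A=D_Q=\mr^2$, so (\ref{intD}) fails.

(b) Let $M$ equal the upper unipotent $d\times d$ Jordan block or the zero matrix, each with probability $1/2$, and let $Q=(0,\ldots,0,1)^\top$. The coordinates of $Z$ are $\binom Nd,\ldots,\binom N1$, where $N:=\inf\{n:M_n=0\}$ is geometric. So $Z$ is full, has all power moments, and is of order $N^d$. The exponent $1/d$ in Theorem \ref{dich}(b) cannot be increased.
\end{example}

\begin{example}\label{nofinite}[No criterion in finitely many steps]
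Let $d=1$, $0<p<1$ and $\gamma:=1+1/(2e)$. Let $1-Q$ be standard exponential. Let $M$ be independent of $Q$, with density
$$p\,\1_{(0,1)}(x)+(1-p)\gamma(1+x)^{\gamma-1}\1_{(-1,0)}(x).$$
Then $\varphi(t)=e^t/(1+t)$ on $J=(-1,\infty)$. For $0<x<1$ put $G(x):=(1-p)x+p\int_0^xf(-y)\,dy$. The identity $f(t)=\varphi(t)\,\me f(tM^+)$ gives
$$f(-x)=\frac{e^{-x}}{x(1-x)}\,G(x).$$
Therefore, as $x\uparrow1$,
$$\frac{G'(x)}{G(x)}=\frac{1-p}{G(x)}+\frac{pe^{-x}}{x(1-x)}=\frac{p/e}{1-x}+O(1),$$
and $f(-x)$ is of exact order $(1-x)^{-1-p/e}$. For $s=1$, condition (\ref{test}) reads $\gamma>1+p/e$. We conclude that
$$\me e^Z<\infty\iff p<1/2 .$$

The laws of $(M,Q)$ for different $p$ have bounded densities with respect to each other. So for any $n$ and any measurable $g\ge0$, whether $\me g(M_1,Q_1,\ldots,M_n,Q_n)$ is zero, finite or infinite does not depend on $p$. Moreover, $a=b=0$ for every $p$. No collection of such conditions, even combined with conditions on $a$ and $b$, can characterize $\me e^{sZ}<\infty$.
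\end{example}

\begin{example}[Sharpness of Theorem \ref{bounds}]
Let $d=1$. If $M=0$, then $\Sigma=\ell$. On the other hand, let $Q=1$ and $M$ be uniform on $(0,1)$. Then $\Lambda(s)=s+\int_0^st^{-1}(e^t-1)\,dt$, so $\Sigma(s)\sim e^s/s$ as $s\to\infty$. The equation $e^s(1-e^{-\lambda(s)})=\lambda(s)$ gives $\ell(s)\ge\lambda(s)+\Lambda(-s)\sim e^s$. The dilation by $\theta$ in (\ref{sandwich}) therefore cannot be traded for a constant factor.
\end{example}

\section{Concluding remarks}

Any criterion equivalent to that of Theorem \ref{line} has to encode the order of growth of $f$. To see this, start from a pair $(M',Q)$ with $0\le M'\le1$, $\mmp\{M'=0\}>0$ and $Q\le0$. Obtain $M$ by replacing the value $0$ of $M'$ with $-\xi$, where $\xi$ is an independent $(0,1)$-valued variable. This leaves $f$ unchanged, and for $s>0$ the criterion becomes $\me f(-s\xi)<\infty$. The law of $\xi$ is arbitrary.

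For $d\ge2$, three questions are not settled here. The first is which boundary points of $D$ belong to $D$, beyond those reached by Theorem \ref{main}. The second is the shape of $D$ when $0$ is not an interior point of $D_Q$, where we only treat admissible sets. The third is to find a substitute for (\ref{intD}) when $\Gamma$ is neither bounded nor semisimple. Example \ref{reducible}(a) shows that the tails of the off-diagonal blocks of $M$ must then enter the answer.

\end{document}
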